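\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Substitutability does not guarantee paths to stability\\ in many-to-many matching markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kojima and \"Unver (2008) proved that successive blocking can lead from any many-to-many matching to a stable one when one side of the market is substitutable and the other is responsive. They left open the case in which both sides are substitutable. We show that, for their process, the answer is negative: a market with four firms and six workers has an absorbing set with no stable matching. Moreover, deciding whether a given matching has a path to stability is PSPACE-complete. We trace every failure to cyclical patterns in individual choice, called ``rings'', and prove convergence whenever one side has none. We also obtain a convergence result for many-to-many roommate problems.
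\end{abstract}

\section{Introduction}

Many matching markets have no clearinghouse. Stability is a convincing prediction for them only if agents can reach it by forming and breaking partnerships on their own. For marriage problems, \cite{knuth} observed that satisfying blocking pairs may cycle. \cite{rvv} showed that some sequence of blocking pairs nevertheless leads from every matching to a stable one, so that random meetings produce stability with probability one.\footnote{Analogous results hold for solvable roommate problems \citep{dmx} and for couples with weakly responsive preferences \citep{kk}. The result fails if abandoned spouses must marry each other \citep{tamura}.}

In many-to-many markets, the standard condition for the existence of a pairwise stable matching is substitutability \citep{kc,roth,blair}. The natural process is that of \cite{ku}: a blocking pair forms, and each of its members keeps the best subset of its old and new partners. They prove that paths to stability exist when one side is substitutable and the other is responsive. Whether substitutability on both sides is enough is the question they leave open.

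We show that it is not. Consider Table \ref{tab:market}. Each firm has three slots, each worker has two, and each slot lists three partners. An agent chooses in three rounds. In round $i$, every slot that is still empty takes the $i$-th partner on its list, provided that this partner is available and not yet taken. These choices are substitutable.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}\toprule
Agents & \multicolumn{3}{l}{Lists of their slots}\\ \midrule
$f_1,f_5$ & $(w_0,w_2,w_6)$ & $(w_4,w_6,w_{10})$ & $(w_8,w_{10},w_2)$\\
$f_3,f_7$ & $(w_2,w_4,w_8)$ & $(w_6,w_8,w_0)$ & $(w_{10},w_0,w_4)$\\
$w_0,w_4,w_8$ & $(f_7,f_1,f_5)$ & $(f_3,f_5,f_1)$ &\\
$w_2,w_6,w_{10}$ & $(f_1,f_3,f_7)$ & $(f_5,f_7,f_3)$ &\\ \bottomrule
\end{tabular}
\caption{A market with four firms and six workers.}\label{tab:market}
\end{table}

Start from the matching
\[
f_1:\{w_2,w_4\},\quad f_3:\{w_4,w_6,w_{10}\},\quad f_5:\{w_0,w_6,w_8\},\quad f_7:\{w_2,w_8,w_{10}\}.
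\]
Only $f_1$ and $w_0$ have a vacancy, and only $(f_1,w_0)$ and $(f_1,w_{10})$ block. If the first pair forms, $f_1$ moves $w_2$ to its empty slot and dismisses nobody. The second pair is then the only one that blocks. When it forms, $f_1$ dismisses $w_2$ and $w_{10}$ leaves $f_3$. We are back at the initial matching with all subscripts shifted by two (modulo $8$ for firms and $12$ for workers). Starting with the other pair does not help. Two vacancies chase each other around a circle, and whichever gains on the other is made to wait.

This example gives our main result: a substitutable market can have an absorbing set that contains no stable matching (Theorem \ref{thm:main}). The same mechanism can drive an arbitrary computation. Deciding whether a matching has a path to stability is PSPACE-complete, and shortest paths can be exponentially long (Theorem \ref{thm:hard}).\footnote{In marriage problems short paths always exist, although random ones can be exponentially long \citep{ack}. \cite{hw} obtain NP-hardness when agents see only nearby partners in a network. We impose no such restriction.}

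We then identify the cause of the failure. Firm $f_1$ may dismiss $w_2$ because of $w_{10}$, dismiss $w_6$ because of $w_2$, and dismiss $w_{10}$ because of $w_6$. We call such a pattern a ``ring''. Every absorbing set without a stable matching involves a ring of some firm and a ring of some worker (Theorem \ref{thm:ring}). Responsive agents have no rings, and neither do agents who choose greedily under a matroid constraint. We therefore obtain a strict extension of the theorem of Kojima and \"Unver. The absence of rings also lets us extend the theorem of \cite{dmx} to roommate problems with many partners (Theorem \ref{thm:room}).

Positive results have been stated for substitutable markets with contracts by \cite{mp}, and for supply chains by \cite{rudov}. Theorem \ref{thm:main} shows that no result covering all substitutable many-to-many markets can hold for the process defined below. We have not compared the formal definitions in those two papers with ours, and we make no claim about where the difference lies. The definition does matter: convergence is restored if firms may postpone their dismissals (Proposition \ref{prop:delay}).

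Section \ref{sec:pre} sets up the model. Section \ref{sec:main} contains the counterexample, the complexity result and the analysis of rings. Section \ref{sec:app} deals with roommate problems and postponed dismissals, and Section \ref{sec:final} closes with open questions. Theorem \ref{thm:hard} is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

There are finite sets $F$ of \emph{firms} and $W$ of \emph{workers}, and a set $E\subseteq F\times W$ of possible \emph{links}. For $X\subseteq E$, let $X_v$ be the set of links in $X$ that involve agent $v$. We write $X+x$ for $X\cup\{x\}$. Each agent has a \emph{choice function} with $C_v(X)=C_v(X_v)\subseteq X_v$, and \emph{rejects} the other links of $X_v$. In a \emph{market}, every choice function satisfies the following for all $X\subseteq Y\subseteq E_v$:
\begin{enumerate}
\item \emph{substitutability}: $C_v(Y)\cap X\subseteq C_v(X)$;
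\item \emph{consistency}: if $C_v(Y)\subseteq X$, then $C_v(X)=C_v(Y)$.\footnote{These are exactly the choice functions of strict substitutable preferences. To recover a preference, rank the sets with $C_v(X)=X$ by a linear extension of the order of \cite{blair}, in which $X$ is above $Y$ if $C_v(X\cup Y)=X$, and make all other sets unacceptable.}
\end{enumerate}
An agent is \emph{size monotone} if also $|C_v(X)|\le|C_v(Y)|$. We say that $v$ \emph{wants} $x$ at $X$ if $x\in C_v(X+x)$.

\begin{remark}\label{rem:facts}
Let $X\subseteq Y\subseteq E_v$.
\begin{enumerate}
\item A link that $v$ wants at $Y$ is wanted at $X$.
\item If $C_v(Y)\subseteq X$, then $v$ wants the same links at $X$ and at $Y$.
\item If $v$ wants no link of $Y\setminus X$ at $X$, then $C_v(Y)=C_v(X)$.
\end{enumerate}
\end{remark}

\noindent Part (i) is substitutability. In (ii) and (iii), substitutability gives $C_v(Y+x)\subseteq X+x$ and $C_v(Y)\subseteq X$, respectively, and consistency applies.

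A \emph{matching} is a set $\mu\subseteq E$. It is \emph{individually rational} if nobody rejects a link from it. A link $x\notin\mu$ \emph{blocks} $\mu$ if both of its agents want it at $\mu$. An individually rational matching with no blocking link is (pairwise) \emph{stable}. A \emph{step} from $\mu$ is one of the following:
\begin{enumerate}
\item an agent that rejects some links from $\mu$ drops them;
\item a blocking link $x$ is \emph{satisfied}: it is added, and each of its two agents drops the links that it rejects from $\mu+x$.
\end{enumerate}
A \emph{path} is a sequence of steps. A market exhibits \emph{convergence to stability} if every matching has a path to a stable one.

\begin{definition}
An \textbf{absorbing set} is a minimal non-empty set of matchings that no step leaves. It is \textbf{trivial} if it consists of one stable matching, and \textbf{non-trivial} otherwise.
\end{definition}

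Every matching has a path to some absorbing set, and a non-trivial one contains no stable matching. Hence, as in coalition formation games \citep{bin}, convergence to stability holds exactly when all absorbing sets are trivial.

An agent rejects nothing from a subset of a set that it has chosen. So individual rationality can always be reached, and it is preserved by every step. In particular, all matchings of an absorbing set are individually rational. From an individually rational $\mu$, satisfying $x$ deletes every link that anybody rejects from $\mu+x$.

\section{Non-trivial absorbing sets}\label{sec:main}

We first build a family of markets that includes Table \ref{tab:market}. Then we turn to complexity, and to what all counterexamples have in common.

\subsection{Circular markets}

Fix an integer $m\ge2$ and an even integer $G\ge4$. Put
\[
g=mG,\qquad h=(m+1)G,\qquad L=m(m+1)G,
\]
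and fix a multiple $d$ of $g$ and a multiple $d'$ of $h$ with $0<d<d'<L$. The \emph{slots} are the elements of $\mathbb Z_L$. The firms are the odd residue classes modulo $g$, the workers are the even residue classes modulo $h$, and each agent owns the slots in its class. Link $e_p$ joins the owners of $p$ and $p+1$. It is the \emph{outgoing} link of $p$ and the \emph{incoming} link of $p+1$.

These $L$ links join distinct pairs. Indeed, suppose that $e_p$ and $e_q$ join the same pair. If $p$ and $q$ have equal parity, they agree modulo $g$ and $h$, and so modulo $L$. Otherwise $p\equiv q+1$ and $q\equiv p+1$ modulo $G$, which is impossible since $G\ge4$.

The \emph{backup} of $p$ is $p^*=p+d$ if $p$ is odd, and $p^*=p-d'$ if $p$ is even. It is another slot of the same agent. A set $X$ \emph{covers} $p$ if it contains $e_{p-1}$ or $e_p$. In the \emph{circular market}, the owner of $p$ never rejects $e_{p-1}$, and
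\begin{equation}\label{eq:rule}
\text{it rejects $e_p\in X$ if and only if $e_{p-1}\in X$ and $X$ covers $p^*$.}
\end{equation}

\begin{lemma}\label{lem:choice}
These choice functions are substitutable, consistent and size monotone.
\end{lemma}
\begin{proof}
The condition in \eqref{eq:rule} persists when $X$ grows, which gives substitutability. If $e_p$ is rejected, then $e_{p-1}\in X$. Deleting $e_p$ thus changes neither the agent's incoming links nor its covered slots, which gives consistency. Finally, the number of links chosen equals the number of the agent's slots that are covered or are the backup of a slot covered twice. This number cannot fall when $X$ grows.
\end{proof}

For integers $a<b<a+L$, define
\[
\kappa(a,b)=\{e_p: p\text{ odd},\ a\le p<b\}\cup\{e_p:p\text{ even},\ b\le p<a+L\}.
\]
Every slot other than $a$ and $b$ is covered exactly once. Slot $a$ is uncovered if $a$ is even, and covered twice if $a$ is odd. Slot $b$ is uncovered if $b$ is odd, and covered twice if $b$ is even. Raising $a$ by one adds or deletes $e_a$, and raising $b$ by one adds or deletes $e_b$.

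\begin{lemma}\label{lem:circle}
Let $d\le b-a\le d'$.
\begin{enumerate}
\item The links that block $\kappa(a,b)$ are exactly $e_a$, if $a$ is even, and $e_b$, if $b$ is odd.
\item The links rejected from $\kappa(a,b)$ are exactly $e_a$, if $a$ is odd and $b-a\ne d$, and $e_b$, if $b$ is even and $b-a\neq d'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An absent link $e_p$ is always wanted by the owner of $p+1$. The owner of $p$ wants it if and only if $p$ or $p^*$ is uncovered. We show that $p^*$ is covered. If $p$ is odd and $p^*$ is uncovered, then $p\equiv b-d$. As $a\le b-d<b$, link $e_p$ would be present. If $p$ is even and $p^*$ is uncovered, then $p\equiv a+d'$. As $b\le a+d'<a+L$, link $e_p$ would again be present.

(ii) A rejection occurs exactly at a slot that is covered twice and has a covered backup. For odd $a$, slot $a+d$ is uncovered exactly when $b=a+d$. For even $b$, slot $b-d'$ is uncovered exactly when $a=b-d'$.
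\end{proof}

\subsection{The failure of convergence}

\begin{theorem}\label{thm:main}
There is a market with four firms and six workers, all substitutable and size monotone, that has a non-trivial absorbing set. From the $48$ matchings of this set, no path leads to a stable matching.
\end{theorem}
\begin{proof}
Take $m=2$ and $G=4$, so that $L=24$, and let $d=g=8$ and $d'=h=12$. Let $\mathcal A$ consist of the matchings in the first column below, for the twelve even values of $t$ modulo $24$. Lemma \ref{lem:circle} (ii) shows that they are individually rational. Part (i) gives all their blocking links, and part (ii), applied after the link is added, gives the result of each step.
\begin{center}
\begin{tabular}{llll}\toprule
Matching & Blocking link & After adding & After dropping\\ \midrule
$\kappa(t,t+9)$ & $e_t$ & $\kappa(t+1,t+9)$ & $\kappa(t+1,t+9)$\\
 & $e_{t+9}$ & $\kappa(t,t+10)$ & $\kappa(t,t+11)$\\
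$\kappa(t+1,t+9)$ & $e_{t+9}$ & $\kappa(t+1,t+10)$ & $\kappa(t+2,t+11)$\\
$\kappa(t,t+11)$ & $e_t$ & $\kappa(t+1,t+11)$ & $\kappa(t+2,t+11)$\\
 & $e_{t+11}$ & $\kappa(t,t+12)$ & $\kappa(t,t+12)$\\
$\kappa(t,t+12)$ & $e_t$ & $\kappa(t+1,t+12)$ & $\kappa(t+2,t+13)$\\ \bottomrule
\end{tabular}
\end{center}
Every matching of $\mathcal A$ is blocked, and every step stays in $\mathcal A$. The table also shows that the matchings of $\mathcal A$ can all be reached from one another.
\end{proof}

This is the market of Table \ref{tab:market}: slot $p$ lists its incoming link, its outgoing link, and the outgoing link of the slot whose backup is $p$. The matching in the Introduction is $\kappa(0,9)$. Stable matchings do exist, for instance $\{e_p:p\text{ even}\}$.

The example is robust in two ways. First, give the three entries of each list the values $100$, $10$ and $1$, and charge $1/2$ per link. The three rounds then produce the unique assignment of links to slots with the largest net value. So the choices come from assignment valuations \citep{shapley}, a basic subclass of gross substitutes.

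Second, blocking by larger groups does not help. Suppose that a set $Z$ of new links may be added whenever $Z_v\subseteq C_v(\mu\cup Z)$ for all $v$, after which rejected links are dropped. Each link of $Z$ then blocks $\mu$ on its own. The only new steps from $\mathcal A$ add both $e_a$ and $e_b$, and they lead to $\kappa(a+2,b+2)\in\mathcal A$.

Our next result shows that it is intractable to tell which matchings are trapped.

\begin{theorem}\label{thm:hard}
Deciding whether a given matching of a substitutable market has a path to a stable matching is PSPACE-complete. This holds even if each agent has a bounded number of possible links and choice functions are listed explicitly. Moreover, there are such markets with $O(n)$ agents, and matchings in them, whose shortest path to stability has finite length $2^{\Omega(n)}$.
\end{theorem}

The proof, in Appendix \ref{app}, uses a large circular market as the clock of a computer. In the markets built there, random blocking reaches stability with probability either $0$ or $1$.

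\subsection{Rings}

\begin{definition}
Link $x$ \textbf{displaces} link $y$ for agent $v$ if $y\in C_v(X)$ and $y\notin C_v(X+x)$ for some $X$. A \textbf{ring} of $v$ is a cyclic sequence of links, each of which displaces the next for $v$. An agent without rings is \textbf{ring-free}.\footnote{The name comes from coalition formation games, where cycles of the blocking process give rise to rings of coalitions \citep[Appendix A]{bin}. There a ring is spread over several agents, whereas here it lies within the choices of one.}
\end{definition}

A \emph{responsive} agent takes its best acceptable links up to a quota. More generally, a \emph{greedy} agent scans its links in a fixed order, and keeps each one that preserves independence in a given matroid. Greedy agents are substitutable, consistent and size monotone \citep{fleiner}. They are also ring-free, because a link can displace only links scanned after it.

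\begin{theorem}\label{thm:ring}
Let $\mathcal A$ be a non-trivial absorbing set, and let $U$ be the set of links that belong to some but not all of its matchings. Then $U$ contains a ring of some firm and a ring of some worker.
\end{theorem}
\begin{proof}
By symmetry, it suffices to treat firms. Suppose that $U$ contains no ring of a firm. Order $U$ linearly so that $x$ is above $y$ whenever $x$ displaces $y$ for a firm. Every link that blocks a matching of $\mathcal A$ lies in $U$. Start in $\mathcal A$ and always satisfy the highest blocking link. This process enters a cycle. Let $Z$ be the set of links added along the cycle; these are also the links dropped along it. For $\mu$ on the cycle, put
\[
Y(\mu)=\mu\cup\{x\in Z:\text{the worker of $x$ wants $x$ at $\mu$}\}.
\]
Call $\mu$ \emph{secure} if each link of $\mu\cap Z$ is chosen by its firm from $Y(\mu)$.

\medskip\noindent\textbf{Claim.} \emph{If $x$ is the link satisfied at $\mu$, then $x$ and all links of $\mu\cap Z$ above $x$ are chosen by their firms from $Y(\mu)$.}

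\medskip
These links are chosen from $\mu+x$, since $\mu$ is individually rational, $x$ blocks, and $x$ displaces no higher link. The links of $Y(\mu)\setminus\mu$ above $x$ do not block, so their firms do not want them at $\mu$, nor at $\mu+x$. By Remark \ref{rem:facts} (iii), adding them changes no firm's choice. The remaining links of $Y(\mu)$ are below $x$. Added one at a time, they displace none of the links in question. This proves the Claim.

By the Claim, a matching at which the lowest link of $Z$ is satisfied is secure. Now let $\mu$ be secure, and let $\nu$ follow it on the cycle by satisfying $x=(f,w)$. By security and the Claim, all links of $(\mu+x)\cap Z$ are chosen by their firms from $Y(\mu)\supseteq\mu+x$. By substitutability, $f$ drops no link of $Z$, and therefore no link at all.

So $w$ is the only worker whose links change. By Remark \ref{rem:facts} (i) and (ii), $Y(\nu)\subseteq Y(\mu)$, and the links dropped by $w$ are not in $Y(\nu)$. By substitutability, $\nu$ is secure. Thus $Y$ never grows along the cycle, and it shrinks whenever a link is dropped. Some link is dropped, which is a contradiction.
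\end{proof}

\begin{corollary}\label{cor:free}
If all agents on one side are ring-free, the market exhibits convergence to stability. In particular, this holds when one side is greedy and the other is substitutable.
\end{corollary}

\section{Applications to related models}\label{sec:app}

\subsection{Roommate problems with many partners}

The definitions of Section \ref{sec:pre} make sense when $E$ is the edge set of any graph. We then speak of a \emph{one-sided market}. With responsive agents this is the stable fixtures problem of \cite{is}, and stable matchings need not exist. When all quotas equal one, the next result is the theorem of \cite{dmx}. As they do, we measure progress against a fixed stable matching.

\begin{theorem}\label{thm:room}
Suppose that all agents of a one-sided market are size monotone and ring-free. If a stable matching exists, the market exhibits convergence to stability.
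\end{theorem}
\begin{proof}
Let $K$ be stable, and suppose that $\mathcal A$ is a non-trivial absorbing set. For each link $x\notin K$, fix an agent $t(x)$ of $x$ that does not want it at $K$. Choose numbers $r_v(x)$ with $r_v(x)>r_v(y)$ whenever $x$ displaces $y$ for $v$. Given $\mu\in\mathcal A$, put
\[
T_v=\{x\in\mu_v\setminus K:t(x)=v\},\qquad H_v=\mu_v\setminus(K\cup T_v),\qquad Y_v=C_v(K\cup H_v).
\]
By Remark \ref{rem:facts} (i) and (iii),
\begin{equation}\label{eq:Y}
Y_v=C_v(K\cup\mu)=C_v((K\cup\mu)+x)\quad\text{for all $x\notin K$ with $t(x)=v$.}
\end{equation}
Call a link of $K$ \emph{safe} if it lies in $Y_v$ for both of its agents $v$. This depends only on $\mu\setminus K$. Choose $\mu\in\mathcal A$ to minimize $|\mu\setminus K|$, then to maximize $\sum_{x\in\mu\setminus K}r_{t(x)}(x)$, and then to contain as many safe links as possible.

By \eqref{eq:Y} and substitutability, a missing safe link would block $\mu$, and satisfying it would drop no safe link. This would contradict the choice of $\mu$. Hence $\mu$ contains all safe links. We claim that
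\[
\sum_v|T_v|\le\sum_v|\mu_v\setminus Y_v|\le\sum_v|Y_v\setminus\mu_v|\le\sum_v|K_v\setminus Y_v|\le\sum_v|H_v|.
\]
The first inequality holds because $T_v\cap Y_v=\emptyset$. The second and fourth hold term by term, since size monotonicity gives $|\mu_v|\le|Y_v|$ and $|K_v|\le|Y_v|$. For the third, a link of $Y_v\setminus\mu_v$ lies in $K$ and is not safe, so it lies in $K_u\setminus Y_u$ for its other agent $u$. Both ends of the chain equal $|\mu\setminus K|$. Therefore $T_v=\mu_v\setminus Y_v$ and $|\mu_v|=|Y_v|$ for all $v$.

Let $x$ block $\mu$. Take $v=t(x)$ if $x\notin K$, and either agent of $x$ otherwise. By \eqref{eq:Y} and size monotonicity, $|C_v(\mu+x)|\le|Y_v|=|\mu_v|$. So $v$ drops some link $y$ when $x$ is satisfied. By substitutability $y\notin Y_v$, and hence $y\in T_v$. Thus either $|\mu\setminus K|$ falls, or $\mu\setminus K$ changes only by the exchange of $y$ for $x$, with $t(x)=t(y)=v$ and $r_v(x)>r_v(y)$. Both cases contradict the choice of $\mu$.
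\end{proof}

Theorem \ref{thm:main} shows that ring-freeness cannot be omitted here.

\subsection{Postponed dismissals}

Return to two-sided markets. Suppose that a firm may add a blocking link and keep the links it rejects until a later step, even beyond its capacity. We record the following only to delimit Theorem \ref{thm:main}, and claim no novelty for it. Its second stage is a vacancy chain argument \citep{brr,yang}.

\begin{proposition}\label{prop:delay}
If firms may postpone dismissals, every matching has a path to a stable one.
\end{proposition}
\begin{proof}
Let the workers drop their rejected links. Then add blocking links one at a time, letting only workers drop. By Remark \ref{rem:facts}, a dropped link is never wanted again by its worker. So we reach a matching $\mu$ with no blocking link and with $C_w(\mu)=\mu_w$ for every worker.

Let $\Delta$ be the set of links currently wanted by their firms. By Remark \ref{rem:facts} (iii), $C_w(\mu\cup\Delta)=\mu_w$. Now let the firms drop. This leaves $\Delta$ unchanged, and gives an individually rational $\nu\subseteq\Delta$ with $\nu_w\subseteq C_w(\Delta)$ for all $w$. Any link of $C_w(\Delta)\setminus\nu$ blocks, and only its firm drops links when it is satisfied. Then $\Delta$ cannot grow, dropped links leave it, and the inclusions persist. We end with $\nu_w=C_w(\Delta)$ for all $w$, so $\nu$ is stable by consistency.
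\end{proof}

\section{Final remarks}\label{sec:final}

Substitutability guarantees that stable matchings exist, but not that agents who re-optimize at every meeting can find one. The failure requires rings on both sides of the market.

Three questions remain. We do not know whether ring-freeness is the weakest condition on one side that ensures convergence against every substitutable other side. Corollary \ref{cor:free} gives no polynomial bound on the length of a path. Finally, the markets of Appendix \ref{app} are not size monotone, and the complexity under that additional assumption is left open.

\appendix
\section{Proof of Theorem \ref{thm:hard}}\label{app}

A path can be guessed one step at a time in polynomial space. The problem therefore lies in NPSPACE, which equals PSPACE \citep{savitch}.

For hardness, fix a deterministic linear bounded automaton that accepts a PSPACE-complete language \citep[see][]{gj} and idles forever instead of rejecting. Write its tape, with end markers, as a cyclic word $z=(z_c)_{c\in\mathbb Z_n}$, $n\ge3$, over a fixed alphabet $\Sigma$. The state is recorded in the scanned cell. The next word is given by a fixed rule
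\[
z'_c=\varphi(z_{c-1},z_c,z_{c+1}),
\]
which we leave undefined exactly when $z_c$ records the accepting state. Say that $z$ \emph{halts} if iterating from $z$ eventually meets an undefined value. Deciding this is PSPACE-hard.

We store the word in additional links of a circular market. At certain slots, called gates, both vacancies must wait until these links have been updated.

\subsection{The market}

Put $k=4|\Sigma|$ and $N=kn$. Take the circular market with $m=100$ and $G=4N+2$, where
\[
g=100G,\quad h=101G,\quad L=10100G,\quad d=4900G,\quad d'=5050G=L/2.
\]
Its links are the \emph{clock links}. The firms with residues $1,3,\dots,2N-1$ and the workers with residues $2N+2,2N+4,\dots,4N$ are \emph{processors}. No clock link joins two processors, because the residues of its agents differ by $\pm1$ modulo $G$.

\paragraph{Switches.} Divide the processors into firm blocks $F_c$ and worker blocks $W_c$ of size $k$, for $c\in\mathbb Z_n$. Whenever $c'\in\{c-1,c,c+1\}$, add all links between $F_c$ and $W_{c'}$. Split them into $k$ perfect matchings, and group these into $2|\Sigma|$ pairs, called \emph{switches}. There is one switch for each symbol of $\Sigma$ and each way of naming one of the two blocks its \emph{writer} and the other its \emph{reader}.

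The two matchings of a switch are called \emph{on} and \emph{off}, so each agent of the two blocks has one on-link and one off-link in it. For a reader, the on-link is \emph{high} and the off-link is \emph{low}. For a writer it is the reverse. A switch is \emph{complete} if the links present in it form exactly one of its two matchings. The switches written by one side \emph{encode} $z$ if all are complete, and those written by block $c$ are on exactly when their symbol is $z_c$. A set $X$ \emph{shows} $(\alpha,\beta,\gamma)$ to an agent of block $c$ if it contains the agent's on-links in the switches with these symbols that it reads from blocks $c-1$, $c$ and $c+1$, respectively.

\paragraph{Phases.} The intended computation runs in phases $j=0,1,2,\dots$. In each, one side is \emph{active} and the other is \emph{passive}.
\begin{center}
\begin{tabular}{clll}\toprule
$j\bmod4$ & Active side & Type & Intended result\\ \midrule
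0 & firms & reset & switches written by workers are all on\\
1 & workers & write & switches written by workers encode the next word\\
2 & workers & reset & switches written by firms are all on\\
3 & firms & write & switches written by firms encode the next word\\ \bottomrule
\end{tabular}
\end{center}
For $j=0,1,2,3$, put $P_j=2500jG$ and $Q_j=(2525j+4949)G$. Extend these to all integers $j$ by $P_{j+4}=P_j+L$ and $Q_{j+4}=Q_j+L$. Then $g$ divides $P_j$ and $h$ divides $Q_j$. The \emph{$j$-th gate} of a processor with residue $r$ is its slot $P_j+r$ if it is a firm, and $Q_j+r$ if it is a worker. The $j$-th gates $p$ of a firm and $q$ of a worker satisfy
\begin{equation}\label{eq:gates}
d<4949G<q-p<5025G<d'.
\end{equation}
A set $X$ \emph{signals} $j$ to a processor if it contains the incoming links of all its slots in the following arc:
\begin{align*}
&[P_j-L/2+500G,\ P_j-500G]&&\text{for a firm,}\\
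&[P_j+500G,\ P_j+L/2-500G]&&\text{for a worker.}
\end{align*}

\paragraph{Vetoes.} Suppose that $X$ signals $j$ to a processor $v$ that is active in phase $j$. In a reset phase, $v$ \emph{vetoes} its low link in every switch that it reads. In a write phase, $v$ vetoes its low link in a switch that it writes if $X$ shows it a triple at which $\varphi$ is undefined or differs from the symbol of the switch. There are no other vetoes. A switch is \emph{settled} for $v$ at $X$ if $X$ contains one of $v$'s two links in it, or if $v$ vetoes the low one.

\paragraph{Gates.} A processor is \emph{ready} for phase $j$ at $X$ under the following conditions.
\begin{itemize}
\item \emph{Reset, active}: $X$ contains its on-link in every switch that it reads.
\item \emph{Reset, passive}: every switch that it writes is settled for it.
\item \emph{Write, active}: $X$ shows it a triple at which $\varphi$ has a value $\lambda$, and contains its off-link in every switch that it writes whose symbol is not $\lambda$.
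\item \emph{Write, passive}: every switch that it reads is settled for it, and for each of the three blocks from which it reads, $X$ contains its on-link in some switch written by that block.
\end{itemize}
Its $j$-th gate $p$ is \emph{open} at $X$ if it is ready for phase $j$, or if $X$ contains the incoming link of its \emph{next slot}. The next slot is $p+g$ for a firm and $p+h$ for a worker. Otherwise the gate is \emph{closed}.

\paragraph{Choices.} An agent never rejects its incoming clock links or its high links. It rejects a low link from $X$ if and only if it vetoes that link or $X$ contains its high link in the same switch. It rejects an outgoing link $e_p$ if and only if the condition in \eqref{eq:rule} holds and $p$ is not a closed gate.

All these conditions for rejection persist when $X$ grows, so choices are substitutable. They depend only on which never-rejected links are present, which slots are covered, and which switches are settled. None of this changes for an agent when a link that it rejects is deleted, so choices are consistent. There are $O(n)$ agents, each with at most $202+3k$ links. Hence the market can be listed explicitly in polynomial time.

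In the initial matching $\mu_0$, the clock links are $\kappa(a,b)$ with $a=-1200G$ and $b=a+d+1$. The switches written by firms encode $z$, and the others are complete and off.

\subsection{Paths from the initial matching}

\begin{lemma}\label{lem:time}
Let the clock links of $X$ be $\kappa(a,b)$, with $d\le b-a\le d'$.
\begin{enumerate}
\item If $|a-P_j|\le350G$, then $X$ signals $j$ to every processor. If $X$ signals $j$ to some processor, then $a$ is within $751G$ of $P_j$ modulo $L$.
\item Suppose that $p\le a<p+g$ for the $j$-th gate $p$ of a firm, or that $q\le b<q+h$ for the $j$-th gate $q$ of a worker. Then $|a-P_j|<230G$, and that gate is open if and only if its owner is ready for phase $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $b=a+L/2-\varepsilon$, with $0\le\varepsilon\le150G$. The slots of an agent whose incoming links are present are those in the arc $I=(b-L,a]$ for a firm, and $I=(a,b]$ for a worker. If $|a-P_j|\le350G$, then $I$ contains the arc that defines the signal.

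Conversely, suppose that the signal is given. Consecutive slots of an agent are at most $h$ apart, and the complement of $I$ is longer than $2h$. So $I$ contains the signal's arc shortened by $h$ at each end. That shortened arc has length $L/2-1202G$, and $I$ has length at most $L/2+150G$. Their midpoints thus differ by at most $676G$. The midpoints are $P_j\mp L/4$ and $a\mp L/4-\varepsilon/2$, with the upper sign for firms. This proves (i).

In (ii), $a-P_j$ lies in $(0,101G)$ in the first case, and in $(-101G,226G)$ in the second. In both cases the next slot lies outside $I$.
\end{proof}

By (i), there are no vetoes at $\mu_0$. So $\mu_0$ and all matchings reachable from it are individually rational. The \emph{configurations} of a path are its matchings together with the intermediate sets $\mu+x$, in their natural order. Call a path from $\mu_0$ \emph{regular} if the clock links of each configuration form some $\kappa(a,b)$ with $d\le b-a\le d'$, and each of $a$ and $b$ rises by $0$ or $1$ from one configuration to the next.

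\emph{Window $j$} begins at the first matching with $a\ge P_j-350G$, and lasts while $a\le P_j+350G$. The \emph{targets} of phase $j$ are the switches that, in the intended computation, it sets to on (reset) or to off (write). Their \emph{new} links are the high links of the active side, and their \emph{old} links are the others. If $\varphi$ is undefined at a cell in a write phase, all switches written by the active block of that cell count as targets. The phase is \emph{finished} if all new links are present and, in a write phase, $\varphi$ is defined at every cell.

\begin{lemma}\label{lem:comp}
On a regular path, the following hold throughout each window $j\ge0$, with readiness referring to phase $j$.
\begin{enumerate}
\item Switches other than targets are complete and in their intended states. No old link is present, every absent new link blocks, and no switch link is dropped.
\item All firm processors are ready if and only if the phase is finished. The same holds for worker processors.
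\item A firm with $j$-th gate $p<a$ is ready, and so is a worker with $j$-th gate $q<b$.
\end{enumerate}
The path leaves the window only if the phase is finished.
\end{lemma}
\begin{proof}
We use induction on $j$. The hypothesis is that, when $a$ reaches $P_j-1200G$, all switches are complete and in the states intended before phase $j$. This holds for $j=0$. By Lemma \ref{lem:time} (i), only vetoes of phase $j$ occur from then until $a$ reaches $P_{j+1}-1200G$.

A complete switch cannot change unless one of its present links is vetoed. Indeed, nobody rejects a present link, and each absent link is refused by the agent that holds its high link. The switches consulted in a write phase are not subject to its vetoes, so they keep showing the correct triples. Hence only old links of targets are vetoed, and all other switches stay as they are.

Inside the window, every old link is vetoed. Old links are thus absent from its first matching, which is individually rational, and they cannot return. A new link is then wanted by both of its agents: it is high for the active one, while the passive one has neither its high link nor a veto. This proves (i).

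Given (i), the four conditions for readiness yield (ii) directly. In particular, suppose that $\varphi$ is undefined at cell $c$ in a write phase. Then the active block $c$ is not ready. Its readers are not ready either, since they have no on-link from it.

By (i), a ready processor stays ready within the window. The value $a$ passes the odd slot $p$ only when $e_p$ is dropped from a configuration with $a=p$. That requires an open gate. By Lemma \ref{lem:time} (ii), this configuration lies in the window and the firm is ready there. The argument for workers is the same, which proves (iii).

Before the path leaves the window, $a$ passes the $j$-th gates of all firms. By (ii) and (iii), the phase is then finished. All switches are now complete and as intended, and the vetoes of phase $j$ concern only absent links. So the hypothesis holds for $j+1$.
\end{proof}

\begin{lemma}\label{lem:regular}
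Every path from $\mu_0$ is regular. At each of its matchings, the blocking clock links are exactly $e_a$, if $a$ is even, and $e_b$, if $b$ is odd.
\end{lemma}
\begin{proof}
We prove by induction that the path is regular and that each configuration satisfies
\begin{equation}\label{eq:parity}
b-a=d\ \Rightarrow\ a\text{ is odd},\qquad b-a=d'\ \Rightarrow\ b\text{ is even}.
\end{equation}
Assume this up to a matching $\mu$.

First, any gate whose incoming link is present and whose outgoing link is absent is open. For a firm, such a gate has a representative $p$ with $b-L<p<a$. If $p+g\le a$, the incoming link of the next slot is present. Otherwise Lemma \ref{lem:time} (ii) and Lemma \ref{lem:comp} (iii) apply. For a worker, argue in the same way with $a<q<b$. The status of a gate does not depend on its owner's outgoing links. So gates do not affect which absent clock links are wanted, and Lemma \ref{lem:circle} (i) gives the blocking clock links.

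Adding a blocking link therefore leaves the clock unchanged, raises an even $a$, or raises an odd $b$. By \eqref{eq:parity}, each case preserves both $d\le b-a\le d'$ and \eqref{eq:parity}.

Gates only prevent rejections. By Lemma \ref{lem:circle} (ii), the only clock links that may now be dropped are $e_a$, with $a$ odd and $b-a>d$, and $e_b$, with $b$ even and $b-a<d'$. So the path remains regular up to the next matching $\nu$. Let $(a,b)$ now refer to $\nu$. Since $d$ and $d'$ are even, \eqref{eq:parity} could fail in only two ways.

\medskip\noindent\textbf{1. $\boldsymbol{b-a=d}$, with $\boldsymbol a$ and $\boldsymbol b$ even.} Slot $b$ is covered twice and its backup is covered. As $\nu$ is individually rational, $b$ is a closed gate, say the $j$-th gate of a worker. By Lemma \ref{lem:time} (ii), $\nu$ lies in window $j$ and this worker is not ready. By Lemma \ref{lem:comp} (ii), some firm processor is not ready. By Lemma \ref{lem:comp} (iii), its $j$-th gate $p$ satisfies $p\ge a$. Then \eqref{eq:gates} gives $b-a\ge b-p>d$, a contradiction.

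\medskip\noindent\textbf{2. $\boldsymbol{b-a=d'}$, with $\boldsymbol a$ and $\boldsymbol b$ odd.} Now $a$ is the closed $j$-th gate of a firm. In the same way, some worker has its $j$-th gate at $q\ge b$. Then \eqref{eq:gates} gives $b-a\le q-a<d'$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $\mu$ be reachable from $\mu_0$, and suppose that no clock link blocks it. By Lemma \ref{lem:regular}, $a$ is odd and $b$ is even, so $b-a\ne d$. Individual rationality forces $a$ to be a closed gate. Hence $\mu$ lies in a window whose phase is not finished. Unless that phase meets an undefined value, a new link is absent, and it blocks $\mu$ by Lemma \ref{lem:comp} (i). Therefore, if $z$ does not halt, no stable matching can be reached.

Suppose that $z$ halts. No path leaves the window of the phase that meets an undefined value, so $a$ and $b$ are bounded. From any reachable matching, satisfy a clock link whenever one blocks, and a switch link otherwise. Steps of the first kind raise $a+b$, so there are finitely many. Steps of the second kind occur only inside finitely many windows, where switch links are never dropped. So the path ends at a stable matching. This proves PSPACE-hardness.

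Finally, apply the construction to an automaton that counts in binary on its tape and accepts on overflow. A stable matching is then reachable, but only in a window $j$ with $j=2^{\Omega(n)}$. Every path to it passes through all earlier windows.
\end{proof}

\end{document}
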